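\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathcal{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\B}{BU\times \Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\su}{\mathfrak{su}}

\title[Maps to Grassmannians and unitary groups]{A short proof that maps to Grassmannians and unitary groups give differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tradler, Wilson and Zeinalian showed that Chern-Simons equivalence classes of smooth maps into $\B$ and $U$ form differential $K$-theory. We give a short proof which treats the two parities together. The circle integration is obtained by inverting a suspension map that respects block sums and Chern forms exactly. The action of differential forms comes from a local argument that needs only the nonvanishing of the universal Chern forms.
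\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A class in a differential cohomology theory carries a topological class together with a closed form representing its real image. The differential characters of Cheeger and Simons \cite{CS} are the basic example, and Hopkins and Singer \cite{HS} produced such a refinement of every cohomology theory. For complex $K$-theory, Bunke and Schick \cite{BS1} proved that a short list of axioms characterizes the refinement, provided the list includes an integration along the circle.

In most models a differential form is part of each cocycle. Simons and Sullivan \cite{SS} saw that in even degree it can be left out. Tradler, Wilson and Zeinalian \cite{TWZ1} built an odd counterpart from maps into the unitary group, which Hekmati, Murray, Schlegel and Vozzo \cite{HMSV} identified with odd differential $K$-theory. The theorem that concerns us is \cite[Theorem 4.25]{TWZ2}: in both degrees, differential $K$-theory consists of smooth maps into $\B$ or $U$, modulo homotopies with exact Chern-Simons form. Park \cite{P} later compared these groups with those of Hopkins and Singer, relying on \cite{TWZ2} for the group laws and for the realization of forms as Chern-Simons forms. Schlarmann \cite{Sch} gave a version with Banach manifolds as targets, which also applies to noncompact manifolds.

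About half of \cite{TWZ2} is spent on the circle integration. It is built there from holonomy and from a continuous homotopy inverse of the Bott map. Neither preserves Chern forms, so correction terms must be found and carried through each axiom, separately in each parity. We work in the opposite direction. The classical maps from cocycles on $M$ to cocycles on $M\times S^1$ need no correction, and we invert them only after passing to equivalence classes, where this is a matter of algebra.

In section 2 we list the axioms. In section 3 we show that the equivalence classes form a differential extension. The group laws follow from symmetries of the Chern form. The only computation of any length is that of the Chern form of a suspension. Its two integrals are well known, see \cite[Lemma 2.3]{SS} and \cite[Theorem 3.5]{TWZ1}, and the clutching map already serves as motivation in \cite[Section 4.2]{TWZ2}. Suspensions compatible with characteristic forms are also used in \cite[Section 9]{FL} and \cite{GY}. We then show that every form is a Chern-Simons form. The induction on degree in that proof is the one of Simons and Sullivan \cite[Proposition 2.6]{SS}. We replace the explicit connections and unitaries of \cite{SS}, \cite{PT} and \cite{TWZ1} by a single choice of local coordinates.

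In section 4 we define the integration. The pattern comes from Bunke and Schick \cite[Section 4]{BS1}, who obtain an integration on a multiplicative extension from the product with a class on the circle. Our suspension takes the place of that product, so no ring structure is required.

Besides basic Chern-Weil theory and smooth approximation, the verification of the axioms uses only topological Bott periodicity. It uses no lemma of \cite{TWZ1} or \cite{TWZ2}, no other model of differential $K$-theory, and no theorem on universal connections. As in \cite{TWZ2}, the uniqueness theorem enters at the last step, to identify the result.

\section{The Axioms of Differential $K$-Theory}

Manifolds are compact and may have corners. The degree $*$ is read modulo $2$, and $\Om^*(M)$ is the space of real forms of parity $*$. We write $\alpha_k$ for the component of $\alpha$ in degree $k$, and $\alpha\equiv\beta$ when $\alpha-\beta$ is exact.

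\begin{defn}[\cite{BS1}, \cite{BS2}]\label{def:ext}
A \emph{differential extension of $K$-theory} consists of a contravariant functor $\hat K^*$ from manifolds to $\Z_2$-graded abelian groups and natural homomorphisms
\[
R:\hat K^*(M)\to\Om^*_{cl}(M),\quad I:\hat K^*(M)\to K^*(M),\quad a:\Om^{*-1}(M)/Im(d)\to\hat K^*(M).
\]
One requires that $R(x)$ represent the Chern character of $I(x)$, that $R\circ a=d$, and that
\[
K^{*-1}(M)\xrightarrow{[Ch]}\Om^{*-1}(M)/Im(d)\xrightarrow{\ a\ }\hat K^*(M)\xrightarrow{\ I\ }K^*(M)\to0
\]
be exact.
\end{defn}

Following \cite{TWZ2}, let $Smooth_{\hat K}$ be the category of manifolds in which two smooth maps are identified if they are joined by a smooth homotopy $\varphi_s$ such that $\int_{[0,1]}\varphi_s^*$ carries $Im(R)$ into $Im(R)$.

\subsection{Integration along the circle}

Let $S^1=\R/\Z$, with coordinate $t$, and put $z=e^{2\pi it}$. On $M\times S^1$, let $p$ be the projection to $M$ and $r$ the reflection $t\mapsto-t$. Our fiber integrals send $ds\wedge\alpha$ to $\alpha$ on $[0,1]\times M$, and $\alpha\wedge dt$ to $\alpha$ on $M\times S^1$. Thus $\int_{S^1}$ commutes with $d$.

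The group $K^{*+1}(M\times S^1)$ is the direct sum of $p^*K^{*+1}(M)$ and the image of $K^*(M)$ under suspension. The map $\int_{S^1}:K^{*+1}(M\times S^1)\to K^*(M)$ vanishes on the first summand and inverts the suspension on the second. The sign of the suspension is the one for which $\int_{S^1}$ commutes with the Chern character.

\begin{defn}[\cite{BS1}]\label{def:int}
An \emph{$S^1$-integration} on a differential extension is a natural homomorphism $\II:\hat K^{*+1}(M\times S^1)\to\hat K^*(M)$ with
\[
\II p^*=0,\qquad \II r^*=-\II,\qquad \II a=a\int_{S^1},\qquad R\,\II=\int_{S^1}R,\qquad I\,\II=\int_{S^1}I.
\]
\end{defn}

\begin{thm}[\cite{BS1}, see also {\cite[Section 3]{BS2}}]\label{thm:unique}
Between any two differential extensions of complex $K$-theory with $S^1$-integration there is exactly one natural isomorphism that respects $R$, $I$, $a$ and $\II$.
\end{thm}

\emph{Differential $K$-theory} is the theory so characterized.

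\section{The Differential Extension Given by Maps}

\subsection{The spaces and their Chern forms}

We use the spaces and forms of \cite{TWZ2}. Give $\C^{2n}$ the basis $e_{-n},\dots,e_{n-1}$. Let $X^0_n$ be the manifold of orthogonal projections of $\C^{2n}$, and let $X^{-1}_n=U(2n)$. The base point $b=b_n$ is the projection onto the span of $e_{-n},\dots,e_{-1}$ in the first case, and the identity in the second. The inclusions $P\mapsto1\oplus P\oplus0$ and $g\mapsto1\oplus g\oplus1$ give the colimits
\[
X^0=\B,\qquad X^{-1}=U.
\]
A map from a compact space into $X^*$ lands in some $X^*_n$, and smoothness refers to this manifold. We have $K^*(M)=[M,X^*]$, with addition given by block sum. By smooth approximation, this set can be computed with smooth maps and smooth homotopies. From now on all maps and homotopies are smooth.

The Chern forms on $X_n^0$ and $X_n^{-1}$ are
\begin{align*}
Ch(P)&=(\Tr P-n)+\sum_{m\ge1}\frac{1}{(2\pi i)^m\,m!}\,\Tr\big(P(dP)^{2m}\big),\\
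Ch(g)&=\sum_{m\ge0}\frac{(-1)^m\,m!}{(2\pi i)^{m+1}(2m+1)!}\,\Tr\big((g^{-1}dg)^{2m+1}\big).
\end{align*}
Here $P(dP)^2$ is the curvature of the connection $P\circ d$ on the image of $P$. These forms are real, closed and compatible with the inclusions, and they represent the Chern character. They are additive under block sum $\oplus$ and invariant under conjugation by $U(2n)$. The odd form is also invariant under left translation. We write $Ch(f)=f^*Ch$.

A homotopy $f_s:[0,1]\times M\to X^*$ has the \emph{Chern-Simons form}
\[
CS(f_s)=\int_{[0,1]}Ch(f_s),\qquad\text{with}\qquad d\,CS(f_s)=Ch(f_1)-Ch(f_0).
\]
We may reparametrize a homotopy to be stationary near its ends without changing this form, so concatenations can be taken smooth. The form $CS$ is additive under concatenation and block sum, and changes sign under reversal. A map $\gamma:M\times S^1\to X^*$ is a homotopy with equal ends, and
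\begin{equation}\label{eq:loop}
CS(\gamma)=\pm\int_{S^1}Ch(\gamma),
\end{equation}
where the sign depends only on the parity.

\begin{defn}[\cite{TWZ2}]\label{def:hatK}
Two maps $M\to X^*$ are \emph{$CS$-equivalent} if some homotopy between them has exact Chern-Simons form. The set of equivalence classes $[f]$ is $\hat K^*(M)$. We let $R[f]=Ch(f)$, and let $I[f]$ be the homotopy class of $f$. The sum is $[f]+[f']=[f\boxplus f']$, where for $f,f':M\to X^*_n$ the map $f\boxplus f':M\to X_{2n}^*$ is the block sum with $f$ acting on the $e_{2k}$ and $f'$ on the $e_{2k+1}$.
\end{defn}

By the properties just listed, $R$, $I$ and the sum are well defined and natural, and $R$ and $I$ are additive.

\subsection{The group structure}

Call $f,f':M\to X^*_n$ \emph{conjugate} if $f'=ufu^{-1}$ for a constant $u\in U(2n)$.

\begin{lem}\label{lem:conj}
Conjugate maps are $CS$-equivalent.
\end{lem}

\begin{proof}
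For $A\in\su(2n)$, let $\iota_A$ and $L_A$ be the contraction and the Lie derivative along the vector field on $X^*_n$ whose flow is conjugation by $e^{sA}$. Since $Ch$ is closed and invariant, $d\iota_ACh=L_ACh=0$. Hence
\[
\pm\,\iota_{[A,B]}Ch=L_A\iota_BCh-\iota_BL_ACh=d\,\iota_A\iota_BCh.
\]
Commutators span $\su(2n)$, so $\iota_ACh$ is exact for every $A$. Scalars act trivially, so we may assume $u=e^A$ with $A\in\su(2n)$. The flow of $A$ preserves $\iota_ACh$. Therefore $CS(e^{sA}fe^{-sA})=f^*\iota_ACh$, which is exact.
\end{proof}

So a family of projections or unitaries of even size has a class that does not depend on how the basis is ordered. Up to conjugation, $f\boxplus f'$ is $f\oplus f'$, the inclusion $X^*_n\subset X^*_{n+m}$ is $f\mapsto f\oplus b_m$, and $b_n\oplus b_m$ is $b_{n+m}$. It follows that $[f]+[f']=[f\oplus f']$ for matrices of any even sizes, and that $\hat K^*(M)$ is a commutative monoid with zero $[b]$.

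On $X_n^*$ put $P^\vee=1-P$ and $g^\vee=g^{-1}$. Then $Ch(f^\vee)=-Ch(f)$. For $P$ this holds because a positive even power of a matrix of $1$-forms has trace zero. For $g$ it holds because $g\,d(g^{-1})=-g(g^{-1}dg)g^{-1}$.

\begin{lem}\label{lem:inv}
We have $[f]+[f^\vee]=0$. In particular, $\hat K^*(M)$ is an abelian group.
\end{lem}

\begin{proof}
For $0\le\tau\le\pi/2$ consider the projection, respectively the unitary,
\[
H_\tau=\frac12+\frac12\begin{bmatrix}(2P-1)\cos\tau&\sin\tau\\ \sin\tau&(1-2P)\cos\tau\end{bmatrix},
\qquad
H_\tau=\begin{bmatrix}g\cos\tau&\sin\tau\\-\sin\tau&g^{-1}\cos\tau\end{bmatrix}.
\]
Conjugation by $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, respectively $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, turns $H$ into $H^\vee$. Thus $Ch(H)=-Ch(H)$ on $[0,\pi/2]\times M$, and $CS(H_\tau)=0$. Now $H_0=f\oplus f^\vee$, while $H_{\pi/2}$ does not depend on $f$. Hence $[f]+[f^\vee]=[b_n]+[b_n^\vee]$. This is zero, as $b_n^\vee$ is conjugate to $b_n$.
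\end{proof}

\subsection{Suspension}

To a map $f:M\to X^*_n$ we attach a map $\sigma f:M\times S^1\to X^{*+1}$. For a projection, let
\[
\sigma P=zP+(1-P)\ \in X_n^{-1}.
\]
For unitaries, fix a smooth function $\theta:S^1\to[0,\pi/2]$ which satisfies $\theta(-t)=\pi/2-\theta(t)$ and equals $\pi/2$ near $t=1/4$. It then vanishes near $t=3/4$. Put $h=g$ on the arc $J=[1/4,3/4]$ and $h=1$ off $J$, and let
\[
v=\begin{bmatrix}\cos\theta\\ h\sin\theta\end{bmatrix},\qquad
\sigma g=vv^*=\begin{bmatrix}\cos^2\theta&h^{-1}\cos\theta\sin\theta\\ h\cos\theta\sin\theta&\sin^2\theta\end{bmatrix}\ \in X^0_{2n}.
\]
This projection has rank $2n$. It is smooth, since near the ends of $J$ it does not depend on $h$.

\begin{lem}\label{lem:sigma}
The operation $\sigma$ has the following properties.
\begin{enumerate}
\item It takes conjugate maps to conjugate maps, and $\sigma(f\oplus f')$ is conjugate to $\sigma f\oplus\sigma f'$.
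\item The map $r^*\sigma f$ is conjugate to $(\sigma f)^\vee$.
\item There are $1$-forms $\lambda_0,\lambda_1,\dots$ on $S^1$, each of integral $1$, such that for every $f$
\begin{equation}\label{eq:susp}
Ch(\sigma f)-Ch(\sigma b_n)=\sum_k Ch_k(f)\wedge\lambda_k.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is visible from the formulas. For (2), we have $r^*\sigma P=(\sigma P)^{-1}$. In $\sigma g$ the reflection fixes $h$ and exchanges $\cos\theta$ with $\sin\theta$, which gives the conjugate of $1-\sigma g$ by $1\oplus(-1)$.

For (3), first let $g=\sigma P$. Then $g^{-1}dg=2\pi iP\,dt+A$ with $A=(z-1)g^{-1}dP$. The matrix $dP$ is off-diagonal with respect to $P$, so $A$ is off-diagonal and $g^{-1}(dP)g^{-1}=\bar z\,dP$. Hence $\Tr(A^{2m+1})=0$ and $A^2=-(2\sin\pi t)^2(dP)^2$, and
\[
\Tr\big((g^{-1}dg)^{2m+1}\big)=2\pi i\,(2m+1)(-1)^m(2\sin\pi t)^{2m}\,\Tr\big(P(dP)^{2m}\big)\wedge dt.
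\]
In particular $Ch(\sigma b_n)=n\,dt$, and \eqref{eq:susp} holds with
\[
\lambda_{2m}=\frac{(m!)^2}{(2m)!}\,(2\sin\pi t)^{2m}\,dt.
\]
This has integral $1$, because $\int_0^1(2\sin\pi t)^{2m}dt=\binom{2m}{m}$.

Next consider $\sigma g$, and put $\omega=g^{-1}dg$ and $u=\sin^2\theta$. Over each of the two arcs, $v$ is an orthonormal frame of the image of $\sigma g$. The connection form $v^*dv$ vanishes off $J$ and equals $u\,\omega$ on $J$, where the curvature is $du\wedge\omega+(u^2-u)\,\omega^2$. Since $\Tr(\omega^{2m+2})=0$, on $J$ we find
\[
Ch_{2m+2}(\sigma g)=\frac{(u^2-u)^m}{(2\pi i)^{m+1}\,m!}\;du\wedge\Tr(\omega^{2m+1}).
\]
Also $Ch_0(\sigma g)=0$. In particular $Ch(\sigma b_n)=0$, and \eqref{eq:susp} holds with
\[
\lambda_{2m+1}=-\frac{(2m+1)!}{(m!)^2}\,(u-u^2)^m\,du\ \text{ on }J,\qquad\lambda_{2m+1}=0\ \text{ off }J.
\]
This has integral $1$, because $u$ runs from $1$ to $0$ along $J$ and $\int_0^1(u-u^2)^mdu=(m!)^2/(2m+1)!$.
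\end{proof}

\begin{lem}\label{lem:S}
The formula $S[f]=[\sigma f]-[\sigma b_n]$, for $f:M\to X_n^*$, defines a natural homomorphism $S:\hat K^*(M)\to\hat K^{*+1}(M\times S^1)$ with
\[
r^*S=-S\qquad\text{and}\qquad\int_{S^1}R(Sx)=R(x).
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:conj} and \ref{lem:sigma}(1), the right side of the formula is invariant under conjugation and additive under $\oplus$. It vanishes for $f=b_n$, so it is unchanged when $n$ is increased. For a homotopy $f_s$, integrating \eqref{eq:susp} over $[0,1]$ gives
\begin{equation}\label{eq:CSsusp}
CS(\sigma f_s)=\sum_k CS(f_s)_{k-1}\wedge\lambda_k.
\end{equation}
This is exact when $CS(f_s)$ is exact, since $d\beta\wedge\lambda_k=d(\beta\wedge\lambda_k)$. So $S$ is a well defined homomorphism, and it is clearly natural. The first identity follows from Lemmas \ref{lem:sigma}(2), \ref{lem:conj} and \ref{lem:inv}, and the second from \eqref{eq:susp}.
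\end{proof}

The same formula defines $S$ on homotopy classes, with $IS=SI$, and there it is the usual suspension. Indeed, $\sigma P$ is the Bott map. The image of $\sigma g$ is the bundle clutched by $g$, because the two frames $v$ differ by $g$ at $t=1/4$ and agree at $t=3/4$. The signs are the right ones by \eqref{eq:susp}. So Bott periodicity and the clutching isomorphism, \cite[Theorems 9.2.1 and 8.2.2]{Bl}, take the following form.

\begin{thm}[Bott]\label{thm:bott}
Every element of $K^{*+1}(M\times S^1)$ equals $S\xi+p^*\eta$ for unique $\xi\in K^*(M)$ and $\eta\in K^{*+1}(M)$. Its image under $\int_{S^1}$ is $\xi$.
\end{thm}

\subsection{Realizing forms}

\begin{prop}\label{prop:onto}
Every form in $\Om^{*-1}(M)$ equals $CS(f_s)$ for some homotopy $f_s$ in $X^*$ with $f_0=b$.
\end{prop}

\begin{proof}
We first claim that for each $k\ge1$, the universal form $Ch_k$ is nonzero at $b_n$ for some $n$. The function $Ch_0$ is not identically zero. If $Ch_{k-1}$ is not identically zero, then by \eqref{eq:susp} the form $Ch_k$ is nonzero at some point in the image of $\sigma$. That point lies in the component of the base point. Translations or conjugations act transitively on this component and preserve $Ch$, so the claim follows by induction.

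Let $V\subset\Om^{*-1}(M)$ be the set of forms realized as in the statement. It contains $0$ and is closed under addition, by block sum. Let $k\ge1$ have parity $*$, and assume inductively that $V$ contains all forms in $\Om^{*-1}(M)$ of degree less than $k-1$.

By the claim, there is a map $\phi$ from a neighborhood of $0\in\R^k$ to some $X_n^*$ with $\phi(0)=b_n$ and
\[
\phi^*Ch_k=\rho\,dx_1\wedge\dots\wedge dx_k,\qquad\rho(0)\ne0.
\]
Taking $\int_0^{x_1}\rho\,dx_1$ as a new first coordinate, we may assume that $\rho=1$ on a cube $(-\epsilon,\epsilon)^k$. Given functions $u_1,\dots,u_k:M\to(-\epsilon,\epsilon)$, concatenate the homotopies
\[
\phi(0,su_2,\dots,su_k)\qquad\text{and}\qquad\phi(su_1,u_2,\dots,u_k).
\]
The result starts at $b$. As $\phi^*Ch$ has no components above degree $k$, its Chern-Simons form is $u_1\,du_2\wedge\dots\wedge du_k+\beta$, where $\beta$ has only components of degree less than $k-1$. Since $-\beta\in V$, we get
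\[
u_1\,du_2\wedge\dots\wedge du_k\in V.
\]
The same then holds for arbitrary smooth functions $u_i$ on the compact manifold $M$: divide each $u_i$ by a large integer $N$, and add $N^k$ copies of the resulting form. By a partition of unity, every $(k-1)$-form is a finite sum of such forms. This completes the induction.
\end{proof}

\subsection{The action of forms}

As in \cite{SS} and \cite{TWZ2}, the map $a$ undoes the Chern-Simons form.

\begin{defn}
For $\alpha\in\Om^{*-1}(M)$, choose a homotopy with $f_0=b$ and $CS(f_s)\equiv\alpha$, and put $a(\alpha)=[f_1]$.
\end{defn}

Such a homotopy exists by Proposition \ref{prop:onto}. If $f'_s$ is another, then the reverse of $f_s$ followed by $f'_s$ has exact Chern-Simons form, so $[f_1]=[f_1']$. Thus $a$ is well defined on $\Om^{*-1}(M)/Im(d)$. It is natural, and it is additive by block sum.

\begin{lem}\label{lem:a}
\begin{enumerate}
\item For every homotopy $f_s$ we have $[f_1]-[f_0]=a(CS(f_s))$.
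\item For every $y\in\hat K^*(M\times S^1)$ we have $a\big(\int_{S^1}R(y)\big)=0$.
\item For every $\alpha$ there is a form $\tilde\alpha$ on $M\times S^1$ with $Sa(\alpha)=a(\tilde\alpha)$ and $\int_{S^1}\tilde\alpha=\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), Lemma \ref{lem:inv} gives a homotopy from $b$ to $f_0\oplus f_0^\vee$ with exact Chern-Simons form. Continue it by $f_s\oplus f_0^\vee$, which ends in the class $[f_1]-[f_0]$. Part (2) is (1) for a homotopy with equal ends, by \eqref{eq:loop}. For (3), write $\alpha=CS(f_s)$ with $f_0=b$. Then (1) gives $Sa(\alpha)=[\sigma f_1]-[\sigma f_0]=a(CS(\sigma f_s))$, and $\tilde\alpha=CS(\sigma f_s)$ integrates to $\alpha$ by \eqref{eq:CSsusp}.
\end{proof}

\begin{prop}\label{prop:ext}
The data $(\hat K^*,R,I,a)$ form a differential extension of $K$-theory.
\end{prop}

\begin{proof}
The form $R(x)$ represents the Chern character of $I(x)$, and $I$ is onto. Since $Ch(b)=0$, Stokes' theorem gives $Ra=d$. Both $Im(a)$ and $Ker(I)$ consist of the classes of maps homotopic to $b$. It remains to show that $a(\alpha)=0$ if and only if $\alpha\equiv R(x)$ for some $x\in\hat K^{*-1}(M)$.

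By Lemmas \ref{lem:S} and \ref{lem:a}(2), $a(R(x))=a\big(\int_{S^1}R(Sx)\big)=0$. Conversely, let $a(\alpha)=0$. A homotopy defining $a(\alpha)$ can then be continued back to $b$ by one with exact Chern-Simons form. This gives $\gamma:M\times S^1\to X^*$ with $CS(\gamma)\equiv\alpha$. By Theorem \ref{thm:bott} there are $x$ and $w$ with $I[\gamma]=I(Sx+p^*w)$. Homotopic maps have cohomologous Chern forms, so by \eqref{eq:loop}
\[
\alpha\equiv\pm\int_{S^1}R(Sx+p^*w)=R(\pm x).\qedhere
\]
\end{proof}

\section{$S^1$-Integration by Inverting the Suspension}

An integration has to vanish on pullbacks from $M$, and the axioms prescribe it on the image of $a$. If we also ask that it undo $S$, no freedom is left. We only need to see that these three requirements are consistent.

\begin{lem}\label{lem:dec}
Every $y\in\hat K^{*+1}(M\times S^1)$ can be written as
\begin{equation}\label{eq:dec}
y=Sx+p^*w+a(\omega)
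\end{equation}
with $x\in\hat K^*(M)$, $w\in\hat K^{*+1}(M)$ and $\omega\in\Om^*(M\times S^1)$. The class $x+a\big(\int_{S^1}\omega\big)$ depends only on $y$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:bott} we can choose $x$ and $w$ so that $y-Sx-p^*w$ lies in $Ker(I)=Im(a)$. This gives \eqref{eq:dec}.

All the maps involved are additive, so for the second statement we may assume $y=0$. The uniqueness in Theorem \ref{thm:bott} then gives $I(x)=0$ and $I(w)=0$. Write $x=a(\alpha)$ and $w=a(\beta)$. By Lemma \ref{lem:a}(3), $a(\tilde\alpha+p^*\beta+\omega)=0$. So by Proposition \ref{prop:ext}, $\tilde\alpha+p^*\beta+\omega\equiv R(y')$ for some $y'\in\hat K^*(M\times S^1)$. Integrating over the circle and applying $a$, we obtain
\[
x+a\Big(\int_{S^1}\omega\Big)=a\Big(\int_{S^1}R(y')\Big),
\]
which vanishes by Lemma \ref{lem:a}(2).
\end{proof}

\begin{defn}
For $y$ as in \eqref{eq:dec}, let $\II(y)=x+a\big(\int_{S^1}\omega\big)$.
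\end{defn}

\begin{prop}\label{prop:int}
The map $\II$ is an $S^1$-integration.
\end{prop}

\begin{proof}
Sums and pullbacks of decompositions \eqref{eq:dec} are again such decompositions, so $\II$ is a natural homomorphism. The identities $\II p^*=0$ and $\II a=a\int_{S^1}$ are special cases of the definition. By Lemma \ref{lem:S},
\[
r^*y=S(-x)+p^*w+a(r^*\omega),
\]
and $\int_{S^1}r^*\omega=-\int_{S^1}\omega$, so $\II(r^*y)=-\II(y)$. By the same lemma,
\[
\int_{S^1}R(y)=R(x)+\int_{S^1}d\omega=R(x)+d\int_{S^1}\omega=R(\II(y)).
\]
Finally, Theorem \ref{thm:bott} gives $\int_{S^1}I(y)=I(x)=I(\II(y))$.
\end{proof}

We have reached the theorem of Tradler, Wilson and Zeinalian. Write $Hom(M,X)$ for the set of $CS$-equivalence classes of smooth maps $M\to X$.

\begin{thm}[{\cite[Theorem 4.25]{TWZ2}}]
On compact manifolds with corners, the groups
\[
\hat K^0(M)=Hom(M,\B),\qquad\hat K^{-1}(M)=Hom(M,U),
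\]
with the sum $\boxplus$ and the maps $R$, $I$, $a$, $\II$, form a differential extension of $K$-theory with $S^1$-integration. They are therefore differential $K$-theory, up to a unique natural isomorphism respecting this structure. Moreover, they are functors on $Smooth_{\hat K}$.
\end{thm}

\begin{proof}
The first two statements follow from Propositions \ref{prop:ext} and \ref{prop:int} and Theorem \ref{thm:unique}. For the last, let $\varphi_s:[0,1]\times M\to N$ be a homotopy as in the definition of $Smooth_{\hat K}$, and let $x=[f]\in\hat K^*(N)$. Lemma \ref{lem:a}(1), applied to $f\circ\varphi_s$, gives
\[
\varphi_1^*x-\varphi_0^*x=a\Big(\int_{[0,1]}\varphi_s^*R(x)\Big).
\]
The integral lies in $Im(R)$, on which $a$ vanishes.
\end{proof}

\begin{rmk}
In \cite{TWZ2} the equivalence relation is also described by asking that $CS(f_s)$ be a Chern form rather than exact. The two descriptions agree. An exact form $d\beta=R(a(\beta))$ is a Chern form, and if $CS(f_s)$ is a Chern form then $[f_1]-[f_0]=a(CS(f_s))=0$.
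\end{rmk}

\end{document}
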